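\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}

\title{The multipartite Hajnal--Szemer\'edi theorem for an unbounded number of classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a $t$-partite graph with $n$ vertices in each class, in which every vertex has at most $d$ non-neighbours in each other class.
Fischer's conjecture, as amended by K\"uhn and Osthus, says that if $n\ge td$, then $G$ can be partitioned into copies of $K_t$, apart from one family of exceptions.
It is known to hold when $n$ is very large compared with $t$.
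We prove that $n\ge (t+O(\ln^2 t))d$ suffices for all $t$ and $n$.
The best previous bounds that are uniform in $t$ were $(1+o(1))td$ in general and $t+O(t^{20/21})$ for $d=1$.
In particular, a conjecture of Yuster holds up to an additive error of $O(\ln^2 t)$.
We also show that the asymptotic theorem of Lo and Markstr\"om and of Keevash and Mycroft holds with an error term $O(n^{7/8})$ that does not depend on $t$.
\end{abstract}

\section{Introduction}

A \emph{$K_t$-matching} in a graph $G$ is a family of pairwise disjoint $t$-cliques, and it is \emph{perfect} if it covers $V(G)$.
The minimum degree that forces one was found by Hajnal and Szemer\'edi.

\begin{thm}[Hajnal and Szemer\'edi~\cite{HS}]
If $t$ divides $|G|$ and $\delta(G)\ge (t-1)|G|/t$, then $G$ has a perfect $K_t$-matching.
\end{thm}

From now on $t\ge2$, and $G$ is a \emph{balanced} $t$-partite graph, meaning that its classes $V_1,\dots,V_t$ have a common size $n$.
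Let $\widetilde\delta(G)$ be the least number of neighbours that a vertex has in a class other than its own.
Put $d(G)=n-\widetilde\delta(G)$, so that $\widetilde\delta(G)\ge(t-1)n/t$ is equivalent to $n\ge t\,d(G)$.
Fischer~\cite{Fis} conjectured that this condition forces a perfect $K_t$-matching.
A construction of Catlin~\cite{Cat} gives a counterexample whenever $t$ is odd and $n$ is an odd multiple of $t$, and K\"uhn and Osthus~\cite{KO} proposed that there are no others.

\begin{conj}[Fischer~\cite{Fis}, K\"uhn and Osthus~\cite{KO}]\label{conj}
Let $G$ be a balanced $t$-partite graph with classes of size $n$.
If $\widetilde\delta(G)\ge(t-1)n/t$ and $G$ is not one of Catlin's graphs, then $G$ has a perfect $K_t$-matching.
\end{conj}

Most work on this conjecture has been for fixed $t$ and large $n$.
After an approximate result of Johansson~\cite{Joh} for $t=3$, the cases $t=3$ and $t=4$ were settled by Magyar and Martin~\cite{MM} and by Martin and Szemer\'edi~\cite{MS}.
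For general $t$, Csaba and Mydlarz~\cite{CM} used the regularity lemma to show that $n\ge(t+O(\ln t))d(G)$ suffices.
Lo and Markstr\"om~\cite{LM} and, independently, Keevash and Mycroft~\cite{KM1} proved that $\widetilde\delta(G)\ge((t-1)/t+\gamma)n$ suffices for $\gamma>0$ and $n\ge n_0(t,\gamma)$.
Keevash and Mycroft~\cite{KM2} then proved Conjecture~\ref{conj} for $n\ge n_0(t)$.

Much less is known when $t$ grows with $n$.
Hall's theorem shows that $n\ge 2(t-1)d(G)$ is always enough.
For fixed $\varepsilon>0$ and $n\ge(1+\varepsilon)t\,d(G)$, Chakraborti and Tran~\cite{CT} found an almost perfect $K_t$-matching.
Zhang~\cite{Z2} recently found a perfect one, provided that $n$ is large in terms of $\varepsilon$ alone.
The case $d(G)=1$ has been studied separately.
Let $f(t)$ be the least integer such that $G$ has a perfect $K_t$-matching whenever $d(G)\le1$ and $n\ge f(t)$; this is also the correspondence packing number of $K_t$, see~\cite{CCDK}.
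Yuster~\cite{Yus} conjectured that the known lower bound $f(t)\ge2\lceil t/2\rceil$ is tight, and proved that $f(t)\le1.78t$ for large $t$.
The best bound so far, $f(t)\le t+O(t^{20/21})$, is due to Zhang~\cite{Z1}.
Our main result has a polylogarithmic error term and holds for all $t$, $n$ and $d(G)$.

\begin{thm}\label{thm:main}
Let $G$ be a balanced $t$-partite graph with classes of size $n$. If
\[
\widetilde\delta(G)\ge\left(1-\frac1{t+10^{10}\ln^2t}\right)n,
\]
then $G$ has a perfect $K_t$-matching.
\end{thm}

We have not tried to optimise the constant.
Write $L=10^{10}\ln^2t$.
The hypothesis says that $n\ge(t+L)d(G)$, and it exceeds the conjectured threshold by at most $nL/t^2$.
This gives the following at once.

\begin{cor}\label{cor:exact}
Let $G$ be a balanced $t$-partite graph with classes of size $n$.
\begin{itemize}
\item[$(i)$] We have $f(t)\le t+O(\ln^2t)$.
\item[$(ii)$] If $n\le t^2/L$ and $\widetilde\delta(G)\ge(t-1)n/t+1$, then $G$ has a perfect $K_t$-matching.
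\item[$(iii)$] If $n=qt+r$ with integers $q\ge0$ and $qL\le r<t$, and $\widetilde\delta(G)\ge(t-1)n/t$, then $G$ has a perfect $K_t$-matching.
\end{itemize}
\end{cor}

Catlin's graphs show that the term $+1$ in $(ii)$ cannot be dropped.
By $(iii)$, if $N=o(t^2/\ln^2t)$, then Conjecture~\ref{conj} holds exactly for all but $o(N)$ values of $n\le N$.

Our second result is for $n$ larger than a fixed power of $t$.
The absorbing set in~\cite{LM} has at most $\gamma^{t(t-1)}n$ vertices, so that proof needs $n$ to be exponential in $t^2$.
We show that a polynomial is enough.

\begin{thm}\label{thm:poly}
Let $G$ be a balanced $t$-partite graph with classes of size $n$.
If $\widetilde\delta(G)\ge(t-1)n/t+32t^5\sqrt{n\ln^3n}$, then $G$ has a perfect $K_t$-matching.
\end{thm}

Using Theorem~\ref{thm:poly} for $t\le n^{1/14}$ and Theorem~\ref{thm:main} otherwise, we obtain the next corollary.
It contains the asymptotic theorem of~\cite{KM1,LM}, with $n_0=O(\gamma^{-8})$ for all $t$.

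\begin{cor}
There is an absolute constant $C$ such that, for all $t$ and $n$, every balanced $t$-partite graph $G$ with classes of size $n$ and $\widetilde\delta(G)\ge(t-1)n/t+Cn^{7/8}$ has a perfect $K_t$-matching.
\end{cor}

We do not prove Conjecture~\ref{conj} in full.
In particular, it remains open whether the term $L$ in Theorem~\ref{thm:main} can be replaced by a constant.

We now outline the proof of Theorem~\ref{thm:main}.
As in~\cite{CM,Yus,Z1}, the cliques are extended by one class at a time.
Following Zhang~\cite{Z1}, at each step we use the max-flow min-cut theorem to find a fractional perfect matching with small weights, and then round it at random.
Two new ingredients make this precise enough to continue until only $O(\ln^2t)$ spare choices remain.
The first is a rounding lemma that produces a perfect matching directly, with essentially no loss in the edge probabilities.
The second is an analysis of the cuts, which shows that those with little room to spare also have small variance.

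The rounding lemma is proved in Section~\ref{sec:round}, Theorem~\ref{thm:main} in Section~\ref{sec:main} and Theorem~\ref{thm:poly} in Section~\ref{sec:poly}.

\section{Random perfect matchings}\label{sec:round}

All matrices are real and $n\times n$, and inequalities between them are entrywise.
We write $J$ for the all-ones matrix, $\|A\|$ for the operator norm and $A\circ B$ for the entrywise product.
Let $\langle A,B\rangle=\sum_{x,y}A(x,y)B(x,y)$.
For a set $X$ of rows and a set $Y$ of columns, let $A(X,Y)$ be the sum of the entries in $X\times Y$, and let $\overline X$ and $\overline Y$ be the complementary sets.
A \emph{line} is a row or a column.
We often use Schur's bound: if the absolute values in each line of $A$ sum to at most $c$, then $\|A\|\le c$.
We write $[n]=\{1,\dots,n\}$, and $x=y\pm z$ means $|x-y|\le z$.

We begin with a perturbation estimate of the kind used by Gillman~\cite{Gil} for random walks on expanders.

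\begin{prp}\label{prp:trace}
Let $R$ be doubly stochastic with $\|R-J/n\|\le0.95$, and let $\xi$ have entries in $[-0.01,0.01]$.
Put $S=R\circ(J+\xi)$, $\mu_1=\langle R,\xi\rangle/n$ and $\mu_2=\langle R,\xi\circ\xi\rangle/n$.
Then, for every integer $\ell\ge1$,
\[
\tr S^\ell\le\exp\big(\ell(\mu_1+40\mu_2)\big)+0.96^\ell n.
\]
\end{prp}

\begin{proof}
Let $F=R\circ\xi$.
Then $\|F\|\le0.01$, so $\|S-J/n\|\le0.96$.
As $J$ has rank one, every singular value of $S$ except the largest is at most $0.96$.

Let $\mathbf e$ be the unit vector with equal positive entries.
We have $\mathbf e^{T}S\mathbf e=1+\mu_1$, and the Cauchy--Schwarz inequality gives $\|F\mathbf e\|^2,\|F^{T}\mathbf e\|^2\le\mu_2$.
Write $S$ in block form with respect to $\mathbf e$ and $\mathbf e^\perp$, and bound each block by its norm.
This gives
\[
\|S\|\le\left\|\begin{pmatrix}1+\mu_1&\sqrt{\mu_2}\\ \sqrt{\mu_2}&0.96\end{pmatrix}\right\|\le1+\mu_1+\frac{\mu_2}{0.04+\mu_1}\le1+\mu_1+40\mu_2 .
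\]
By Weyl's inequality, $\tr S^\ell$ is at most the sum of the $\ell$th powers of the singular values of $S$, and the result follows.
\end{proof}

Chekuri, Vondr\'ak and Zenklusen~\cite{CVZ} round a fractional matching with Chernoff-type bounds, at the price of leaving some vertices unmatched.
This price cannot be avoided in general, as a long even cycle shows.
The next lemma avoids it when there is a spectral gap.
We derive the tail bound from a stationarity identity, in the spirit of Stein's method~\cite{Cha}.

\begin{lma}[Rounding lemma]\label{lma:round}
Let $n\ge10^4$, and let $Q$ be doubly stochastic with $\|Q-J/n\|\le0.95$.
There is a random permutation matrix $P$ with the following properties.
\begin{itemize}
\item[$(i)$] $\E P\le(1+1/n)Q$. In particular, $P$ vanishes wherever $Q$ does.
\item[$(ii)$] If $f$ has entries in $[0,1]$, $0\le m\le\langle f,Q\rangle$ and $0\le\eta\le1/400$, then
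\[
\ln\E e^{\eta(m-\langle f,P\rangle)}\le400\eta^2m\left(1+\frac{m\ln n}n\right)+\frac1n .
\]
\end{itemize}
\end{lma}

\begin{proof}
Put $\ell=\lceil100\ln n\rceil$ and $\varepsilon=0.96^{\ell-1}n$, so that $\varepsilon\le n^{-3}$.
Let $\Omega$ be the set of permutations $\pi$ of $[n]$ with $Q(u,\pi(u))>0$ for all $u$.
It is nonempty by Birkhoff's theorem.
For $\pi\in\Omega$, define $R_\pi(u,v)=Q(u,\pi(v))$.
This matrix is doubly stochastic, and $\|R_\pi-J/n\|\le0.95$.
Since $R_\pi^k-J/n=(R_\pi-J/n)^k$,
\begin{equation}\label{eqn:mix}
\text{every entry of $R_\pi^{\ell-1}$ and of $R_\pi^{\ell}$ is $(1\pm\varepsilon)/n$.}
\end{equation}

Regard $w=(u_1,\dots,u_\ell)\in[n]^\ell$ as a closed walk with arcs $u_1u_2,\dots,u_\ell u_1$, and let $r_\pi(w)$ be the product of $R_\pi(u,v)$ over its arcs $uv$.
Fix a decomposition $\mathcal D(w)$ of this multiset of arcs into directed cycles, allowing loops.
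For a directed cycle $D$, let $\pi^D(u)=\pi(v)$ if $uv$ is an arc of $D$, and $\pi^D(u)=\pi(u)$ if $u$ is not on $D$.
If $r_\pi(w)>0$ and $D\in\mathcal D(w)$, then $\pi^D\in\Omega$.

Consider the continuous-time Markov chain on $\Omega$ which, for each $w$ and each $D\in\mathcal D(w)$, jumps from $\pi$ to $\pi^D$ at rate $r_\pi(w)$.
Choose $\pi$ from a stationary distribution of this chain, and let $P$ be its matrix.
Then every function $h$ on $\Omega$ satisfies
\begin{equation}\label{eqn:stat}
\E\sum_w r_\pi(w)\sum_{D\in\mathcal D(w)}\big(h(\pi^D)-h(\pi)\big)=0 .
\end{equation}

Fix $f$ with entries in $[0,1]$, and let $\Phi=\Phi(\pi)=\sum_uf(u,\pi(u))=\langle f,P\rangle$.
For a cycle or closed walk $D$, put
\[
O(D)=\sum_{uv\in D}f(u,\pi(u))\qquad\text{and}\qquad N(D)=\sum_{uv\in D}f(u,\pi(v)),
\]
where arcs are counted with multiplicity.
For a cycle $D$ we have $\Phi(\pi^D)-\Phi(\pi)=N(D)-O(D)$.
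By~\eqref{eqn:mix},
\begin{align*}
\sum_wr_\pi(w)O(w)&=\ell\sum_uR_\pi^\ell(u,u)f(u,\pi(u))\ge(1-\varepsilon)\frac{\ell}{n}\Phi,\\
\sum_wr_\pi(w)N(w)&=\ell\sum_{u,v}R_\pi(u,v)R_\pi^{\ell-1}(v,u)f(u,\pi(v))\le(1+\varepsilon)\frac{\ell}{n}\langle f,Q\rangle .
\end{align*}
So~\eqref{eqn:stat} with $h=\Phi$ gives $(1-\varepsilon)\E\Phi\le(1+\varepsilon)\langle f,Q\rangle$.
Taking $f$ to be the indicator of one entry proves $(i)$.

For $(ii)$, we may assume that $m=\langle f,Q\rangle$, by multiplying $f$ by a constant in $[0,1]$.
Note that $\sum(x_k-1)\le\prod x_k-1$ if all $x_k\ge1$, and also if all $x_k\in[0,1]$.
Together with the AM--GM inequality, this gives
\begin{align}
2\sum_{D\in\mathcal D(w)}\big(e^{\eta(O(D)-N(D))}-1\big)
&\le\sum_{D\in\mathcal D(w)}\big(e^{2\eta O(D)}-1\big)+\sum_{D\in\mathcal D(w)}\big(e^{-2\eta N(D)}-1\big)\nonumber\\
&\le e^{2\eta O(w)}+e^{-2\eta N(w)}-2 .\label{eqn:split}
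\end{align}
Multiply the right side by $r_\pi(w)$ and sum over $w$.
The result is $\tr S_+^\ell+\tr S_-^\ell-2\tr R_\pi^\ell$, where
\[
S_+(u,v)=R_\pi(u,v)e^{2\eta f(u,\pi(u))},\qquad S_-(u,v)=R_\pi(u,v)e^{-2\eta f(u,\pi(v))}.
\]
We apply Proposition~\ref{prp:trace} to both matrices.
For $S_+$ we have $\mu_1\le(2\eta+4\eta^2)\Phi/n$ and $\mu_2\le9\eta^2\Phi/n$.
For $S_-$ we have $\mu_1\le(-2\eta+2\eta^2)m/n$ and $\mu_2\le4\eta^2m/n$.
Put
\[
\gamma=\frac{2\ell(1+200\eta)}n<1\qquad\text{and}\qquad\beta=\frac{2\ell\eta m(1-200\eta)}n\ge0 .
\]
Then $\tr S_+^\ell\le e^{\gamma\eta\Phi}+\varepsilon$ and $\tr S_-^\ell\le e^{-\beta}+\varepsilon$, while $\tr R_\pi^\ell\ge1-\varepsilon$ by~\eqref{eqn:mix}.
Hence~\eqref{eqn:stat} with $h=e^{-\eta\Phi}$ and~\eqref{eqn:split} imply that
\[
\E\Big[e^{-\eta\Phi}\big(e^{\gamma\eta\Phi}+e^{-\beta}-2+4\varepsilon\big)\Big]\ge0 .
\]
Let $\Psi=\E e^{-\eta\Phi}$.
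Jensen's inequality gives $\E e^{-(1-\gamma)\eta\Phi}\le\Psi^{1-\gamma}$, and so $\Psi^{-\gamma}\ge2-e^{-\beta}-4\varepsilon$.
The function $\ln(2-e^{-x})$ has second derivative at least $-2$ for $x\ge0$, so it is at least $x-x^2$.
Therefore
\[
\ln\Psi\le-\frac{\beta-\beta^2-8\varepsilon}{\gamma}.
\]
Finally, $\eta m(1-400\eta)\le\beta/\gamma\le\eta m$, $\beta\le400\eta m(\ln n)/n$ and $8\varepsilon/\gamma\le1/n$.
This proves $(ii)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We need three standard tools.

\begin{lma}\label{lma:flow}
Let $0\le Q^-\le Q^+$ be matrices such that each line of $Q^-$ has sum at most $1$.
Suppose that
\[
Q^+(X,Y)\ge|X|+|Y|-n+Q^-(\overline X,\overline Y)
\]
for all sets $X$ of rows and $Y$ of columns.
Then there is a doubly stochastic matrix $Q$ with $Q^-\le Q\le Q^+$.
\end{lma}

\begin{proof}
Join rows to columns with capacities $Q^+-Q^-$.
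Join a source to each row, and each column to a sink, with capacity $1$ minus the corresponding line sum of $Q^-$.
The cut with $X$ on the source side and $Y$ on the sink side has capacity
\[
2n-|X|-|Y|+Q^+(X,Y)-Q^-(\overline X,\overline Y)-\langle Q^-,J\rangle\ge n-\langle Q^-,J\rangle .
\]
So a maximum flow saturates all arcs at the source and the sink.
Adding it to $Q^-$ gives $Q$.
\end{proof}

The next lemma is Theorem~7.1 of~\cite{Tro} applied to self-adjoint dilations.
We also use it for scalars, that is, with $n=1$.

\begin{lma}[Matrix Azuma inequality~\cite{Tro}]\label{lma:azuma}
Let $D_1,\dots,D_s$ be a martingale difference sequence of $n\times n$ matrices with $\|D_j\|\le c_j$ for constants $c_j$.
Then, for $\lambda>0$,
\[
\Prob\Big(\Big\|\sum_jD_j\Big\|\ge\lambda\Big)\le2n\exp\Big(-\frac{\lambda^2}{8\sum_jc_j^2}\Big).
\]
\end{lma}

\begin{lma}[Hoeffding's inequality~\cite{Hoe}]\label{lma:hoeffding}
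Let $S$ be a uniformly random $m$-subset of a finite set $V$, and let $N\subseteq V$.
Then $\Prob(|S\cap N|\ge m|N|/|V|+x)\le e^{-2x^2/m}$ for $x\ge0$.
\end{lma}

We first prove Theorem~\ref{thm:main} with $\ln n$ in place of $\ln t$.

\begin{lma}\label{lma:main}
Let $G$ be a balanced $t$-partite graph with classes of size $n$.
If $d=d(G)\ge1$ and $n/d\ge t+10^8\ln^2n$, then $G$ has a perfect $K_t$-matching.
\end{lma}

\begin{proof}
The hypothesis implies that $n\ge t$ and $n>10^7$.
We colour each class bijectively with the colours in $[n]$, so that any two vertices of the same colour are adjacent.
The colour classes then form a perfect $K_t$-matching.
At \emph{time $j$}, the classes $V_1,\dots,V_j$ have been coloured.
For $i>j$, a pair $(v,c)\in V_i\times[n]$ is \emph{available} if $v$ is adjacent to all $j$ vertices of colour $c$.

Put $M=10^7\ln n$ and $\tau_0=n/d$, and define
\[
\kappa_j=M/\tau_j,\qquad\tau_{j+1}=\tau_j-1-4\kappa_j,\qquad\lambda_j=\sqrt{\kappa_j}/100 .
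\]
We have $\tau_0\ge t+10M\ln n$ and $4M\sum_{k\in[t]}1/k\le8M\ln n$.
So induction gives, for $0\le j\le t$,
\begin{equation}\label{eqn:tau}
t-j+2M\ln n\le\tau_j\le\frac nd-j,\qquad\frac Mn\le\kappa_j\le\frac1{2\ln n}.
\end{equation}
Since $\tau_j$ drops by at least $1$ at each step, $\kappa_j$ is increasing and
\begin{equation}\label{eqn:squares}
\sum_{j\in[s]}\tau_j^{-2}\le2/\tau_s\qquad\text{for }s\in[t].
\end{equation}

For $i>j$, let $H_j^i$ be the $V_i\times[n]$ matrix with entry $1/(d\tau_j)$ at each pair available at time $j$, and $0$ elsewhere.
Each line contains at least $n-jd\ge d\tau_j$ available pairs, so
\begin{equation}\label{eqn:lines}
\text{every line of $H_j^i$ has sum at least $1$.}
\end{equation}
We will also maintain matrices $W_j^i$ with $0\le W_j^i\le H_j^i$, starting from $W_0^i=H_0^i=J/n$.

A \emph{cut} of $V_i$ is a pair $(X,Y)$ with $X\subseteq V_i$ and $Y\subseteq[n]$.
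Its parameters are $a=\min\{|X|,|Y|\}$, $b=n-\max\{|X|,|Y|\}$,
\[
u=a-b=|X|+|Y|-n\qquad\text{and}\qquad\mu=\frac{(n-a)b}n=\frac{|\overline X||\overline Y|}n .
\]
Note that $a+b\le n$.
The cut is \emph{critical} if $b<a/2$.
We call time $j$ \emph{good} if the following hold for all $i>j$.
\begin{itemize}
\item[$(a)$] $\|W_j^i-J/n\|\le\lambda_j$, and every line of $W_j^i$ has sum $1\pm\lambda_j$.
\item[$(b)$] $H_j^i(X,Y)\ge(1-\kappa_j)u+\mu/2$ for every critical cut $(X,Y)$ of $V_i$.
\end{itemize}
Time $0$ is good, because $H_0^i(X,Y)=|X||Y|/n=u+\mu$.

\begin{clm}\label{clm:Q}
If time $j<t$ is good, then there is a doubly stochastic matrix $Q\le(1+3\kappa_j)H_j^{j+1}$ with $\|Q-J/n\|\le0.95$.
\end{clm}

\begin{proof}[Proof of claim]
We drop the indices from $H_j^{j+1}$, $W_j^{j+1}$, $\kappa_j$ and $\lambda_j$.
We apply Lemma~\ref{lma:flow} with $Q^-=W/10$ and $Q^+=(1+3\kappa)H$, so we must check that every cut satisfies
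\begin{equation}\label{eqn:cut}
(1+3\kappa)H(X,Y)\ge u+W(\overline X,\overline Y)/10 .
\end{equation}
By symmetry we may assume that $|X|=a$ and $|\overline Y|=b$.
By $(a)$, we have $W(\overline X,\overline Y)\le(1+\lambda)b$.

Suppose that $b\ge a/2$.
Then $a\le2n/3$, and $(a)$ gives
\begin{align*}
H(X,Y)&\ge W(X,[n])-W(X,\overline Y)\ge(1-\lambda)a-\frac{ab}n-\lambda\sqrt{ab}\\
&\ge u+\Big(\frac13-4\lambda\Big)b\ge u+\frac b4 .
\end{align*}
This implies~\eqref{eqn:cut}.

Now suppose that the cut is critical.
If $a\le n/2$, then $W(\overline X,\overline Y)\le(1+\lambda)b\le3\mu$.
If $a>n/2$, then $u>n/4$, and $(a)$ gives
\[
W(\overline X,\overline Y)\le\mu+\lambda\sqrt{\mu n}\le2\mu+\lambda^2n/4\le2\mu+\kappa u .
\]
In both cases~\eqref{eqn:cut} holds, since $(1+3\kappa)H(X,Y)\ge(1+\kappa)u+\mu/2$ by $(b)$.

Let $Q$ be given by Lemma~\ref{lma:flow}.
The matrix $Q-W/10$ is nonnegative, with line sums at most $0.9+\lambda/10$.
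So every unit vector $x$ orthogonal to the constant vectors satisfies $\|Qx\|\le\|Wx\|/10+0.9+\lambda/10\le0.95$.
As $Q-J/n$ vanishes on constant vectors, the claim follows.
\end{proof}

We can now describe the colouring process.
If time $j<t$ is not good, then the process stops.
Otherwise, take $Q$ from Claim~\ref{clm:Q} and choose $P$ by Lemma~\ref{lma:round}.
Give $w\in V_{j+1}$ the colour $c$ for which $P(w,c)=1$.
Only available pairs are used, so the colouring remains valid.

Let $i>j+1$, and let $A$ be the $V_i\times V_{j+1}$ matrix with entry $1$ at non-adjacent pairs and $0$ elsewhere.
The $0$--$1$ matrix $B=AP$ records the pairs $(v,c)$ for which $v$ is not adjacent to the new vertex of colour $c$.
Let $p=\E B$, where expectations are conditional on the colouring at time $j$.
All line sums of $A$, $B$ and $p$ are at most $d$.
By Lemma~\ref{lma:round}$(i)$ and~\eqref{eqn:tau},
\[
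p(v,c)\le d\cdot\frac{(1+1/n)(1+3\kappa_j)}{d\tau_j}\le\frac{1+4\kappa_j}{\tau_j}=1-\frac{\tau_{j+1}}{\tau_j}.
\]
We use the reweighting familiar from semi-random colouring arguments (see for instance~\cite{Z2}), and set
\[
W_{j+1}^i(v,c)=W_j^i(v,c)\,\frac{1-B(v,c)}{1-p(v,c)} .
\]
The bound on $p$ shows that $0\le W_{j+1}^i\le H_{j+1}^i$, as required.

Fix $1\le s<i\le t$, and let $\mathcal E_s$ be the event that times $0,\dots,s-1$ are all good.

\begin{clm}\label{clm:a}
The probability that $\mathcal E_s$ holds and $(a)$ fails for $V_i$ at time $s$ is at most $n^{-10}$.
\end{clm}

\begin{proof}[Proof of claim]
Let $D_{j+1}=W_{j+1}^i-W_j^i$, or $D_{j+1}=0$ if the process has stopped.
These are martingale differences, and
\[
|D_{j+1}(v,c)|\le\frac{p(v,c)+B(v,c)}{d\tau_{j+1}} .
\]
So the absolute values in each line of $D_{j+1}$ sum to at most $2/\tau_{j+1}$, and hence $\|D_{j+1}\|\le2/\tau_{j+1}$.
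Apply Lemma~\ref{lma:azuma} to these matrices and to each of their $2n$ line sums.
By~\eqref{eqn:squares}, the probability in question is at most $6n\exp(-\lambda_s^2\tau_s/64)$.
This is at most $n^{-10}$, as $\lambda_s^2\tau_s=1000\ln n$.
\end{proof}

\begin{clm}\label{clm:b}
The probability that $\mathcal E_s$ holds and $(b)$ fails for $V_i$ at time $s$ is at most $n^{-10}$.
\end{clm}

\begin{proof}[Proof of claim]
Fix a critical cut $(X,Y)$ of $V_i$, and write $z_j=H_j^i(X,Y)$.
If $b=0$, then $z_s\ge a=u$ by~\eqref{eqn:lines}, and the inequality in $(b)$ holds.
So assume that $b\ge1$, and put
\[
k=\min\{a,n-a\},\qquad\alpha=\frac{n-a}n,\qquad\beta=b+\kappa_su,\qquad\Lambda=2+\frac{k\ln n}n .
\]
Then $1\le b\le k$ and $\alpha u\ge\alpha a/2\ge k/4$.
Also $1+\beta(\ln n)/n\le\Lambda$ by~\eqref{eqn:tau}.

Consider the step from a good time $j<s$.
For $w\in V_{j+1}$ and $c\in Y$, let $g(w,c)$ be the number of non-neighbours $v\in X$ of $w$ such that $(v,c)$ is available at time $j$.
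Let $g(w,c)=0$ for $c\notin Y$.
Exactly $\langle g,P\rangle$ pairs of $X\times Y$ cease to be available in this step, so
\begin{equation}\label{eqn:step}
\tau_{j+1}z_{j+1}=\tau_jz_j-\langle g,P\rangle/d .
\end{equation}
There are $d\tau_jz_j$ available pairs in $X\times Y$ at time $j$.
Each has a vertex with at most $d$ non-neighbours in $V_{j+1}$, so the bound on $Q$ in Claim~\ref{clm:Q} gives $\langle g,Q\rangle\le d(1+3\kappa_j)z_j$.

The key point is to count the amount by which $\langle g,P\rangle$ falls short of its trivial upper bound $da$.
We claim that there is a matrix $f$ with entries in $[0,1]$ such that
\[
\langle f,S\rangle=a-\langle g,S\rangle/d\qquad\text{for every doubly stochastic }S .
\]
If $|Y|=a$, take $f(w,c)=1-g(w,c)/d$ for $c\in Y$, and $f(w,c)=0$ otherwise.
If not, then $|X|=a$ and $\sum_wA(X,\{w\})\le da\le dn$.
So we can choose reals $x_w$ with $A(X,\{w\})\le x_w\le d$ and $\sum_wx_w=da$, and take $f(w,c)=(x_w-g(w,c))/d$.

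Put $m_j=a-(1+4\kappa_j)z_j$.
Then $m_j\le\langle f,Q\rangle$.
Since time $j$ is good, we also have $m_j\le a-(1-\kappa_j)u\le\beta$.
We may rewrite~\eqref{eqn:step} as
\[
z_j-z_{j+1}=\frac{m_j-\langle f,P\rangle}{\tau_{j+1}} .
\]
Let $\theta=\alpha\tau_s/(1600\Lambda)$, so that $\theta/\tau_{j+1}\le1/400$.
Conditional on the colouring at time $j$,
\[
\ln\E e^{\theta(z_j-z_{j+1})}\le\frac{400\theta^2\beta\Lambda}{\tau_{j+1}^2}+\frac1n .
\]
Indeed, this follows from Lemma~\ref{lma:round}$(ii)$ if $m_j\ge0$, and from $\langle f,P\rangle\ge0$ if $m_j<0$.
Combining these bounds for $0\le j<s$, and using~\eqref{eqn:squares} and $\alpha\beta\le\mu+\kappa_su$, we obtain
\[
\E\big[\mathbf 1_{\mathcal E_s}e^{\theta(z_0-z_s)}\big]\le\exp\Big(\frac{800\theta^2\beta\Lambda}{\tau_s}+1\Big)\le\exp\Big(\frac{\theta(\mu+\kappa_su)}2+1\Big).
\]
If the cut violates $(b)$ at time $s$, then $z_0-z_s>\mu/2+\kappa_su$.
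By Markov's inequality, this occurs together with $\mathcal E_s$ with probability at most $\exp(1-\theta\kappa_su/2)$.
Since $(k/n)\ln(en/k)\le1$, we have $\Lambda\ln(en/k)\le4\ln n$.
Hence
\[
\frac{\theta\kappa_su}2=\frac{\alpha uM}{3200\Lambda}\ge\frac{kM}{12800\Lambda}\ge100k\ln(en/k).
\]

It remains to count the cuts with a given value of $k$.
The smaller of $X$ and $Y$ has size $k$ or $n-k$, and the complement of the larger has size at most $k$.
So there are at most $4(en/k)^{2k}$ of them.
As $(en/k)^k\ge n$ for $k\in[n]$, the total probability is at most $\sum_{k\in[n]}4e(en/k)^{-98k}\le n^{-10}$.
\end{proof}

There are fewer than $n^2$ choices for $s$ and $i$.
By Claims~\ref{clm:a} and~\ref{clm:b}, with positive probability the times $0,\dots,t-1$ are all good.
In this case the process colours all $t$ classes.
\end{proof}

To pass from $\ln n$ to $\ln t$, we halve the classes repeatedly, as in the work of Alon~\cite{Alo} and of Loh and Sudakov~\cite{LS}.

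\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that $L=10^{10}\ln^2t$, and write $\rho(G)=d(G)/n\le1/(t+L)$.
Suppose first that $L\ge t$, and colour the classes one at a time.
At every step the bipartite graph of available pairs has minimum degree at least $n-(t-1)d(G)\ge n/2$, so it has a perfect matching by Hall's theorem.
Thus we may assume that $L<t$, and in particular that $t>10^9$.

If $n>t^9$, split each class at random into parts of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$.
This partitions $V(G)$ into two sets, which induce balanced $t$-partite graphs $G_1$ and $G_2$.
By Lemma~\ref{lma:hoeffding}, the probability that $\rho(G_1)$ or $\rho(G_2)$ exceeds $\rho(G)+n^{-1/3}$ is at most $2t^2n\exp(-n^{1/3}/2)<1$.
Fix a splitting for which neither does, and repeat until every piece has classes of size at most $t^9$.
Each splitting multiplies the class size by at most $2/3$.
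So every final piece $G'$ satisfies
\[
\rho(G')\le\frac1{t+L}+t^{-3}\sum_{k\ge0}(2/3)^{k/3}\le\frac1{t+L}+\frac8{t^3}\le\frac1{t+L-1}.
\]
Since $L-1\ge10^8\ln^2(t^9)$, either $d(G')=0$ or Lemma~\ref{lma:main} applies to $G'$.
Hence every piece has a perfect $K_t$-matching, and so does $G$.
\end{proof}

Note that the recursion for $\tau_j$ gives up $O(\ln n)$ each time $\tau_j$ is halved, and the argument never recovers this loss.
Removing the union bound in Claim~\ref{clm:b} would therefore not by itself replace $L$ by a constant.

\section{Proof of Theorem~\ref{thm:poly}}\label{sec:poly}

Like~\cite{LM}, we combine fractional matchings with the absorption technique of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}.
A \emph{perfect fractional $K_t$-matching} assigns nonnegative weights to the $t$-cliques so that the total weight at each vertex is $1$.

\begin{thm}[Lo and Markstr\"om~\cite{LM}]\label{thm:frac}
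Every balanced $t$-partite graph $G$ with classes of size $n\ge1$ and $\widetilde\delta(G)\ge(t-1)n/t$ has a perfect fractional $K_t$-matching.
\end{thm}

We find an almost perfect $K_t$-matching by applying Theorem~\ref{thm:frac} afresh for each clique.

\begin{lma}\label{lma:almost}
Let $G$ be a balanced $t$-partite graph with classes of size $n\ge\max\{t,3\}$ and $\widetilde\delta(G)\ge(t-1)n/t$.
Then $G$ has a $K_t$-matching of size at least $n-7t^2\sqrt{n\ln n}$.
\end{lma}

\begin{proof}
We remove $n$ sets in turn, each containing one vertex from every class.
Suppose that $m$ vertices remain in each class, and put $e_m=\lceil2\sqrt{m\ln n}\rceil\le3\sqrt{m\ln n}$.
Call the step \emph{typical} if every remaining vertex has at most $m/t+e_m$ remaining non-neighbours in each other class.
If it is not typical, remove a uniformly random vertex from each class.

If it is typical, temporarily add $te_m$ dummy vertices to each class, joined to all vertices of the other classes.
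The classes now have size $m'=m+te_m$, and Theorem~\ref{thm:frac} applies.
Choose a $t$-clique with probability proportional to its weight, so that each vertex lies in it with probability $1/m'$.
Replace each dummy vertex of this clique by a uniformly random remaining vertex of the same class, and remove the resulting set.
It is a clique of $G$ with probability at least $1-t^2e_m/m$.

In both cases, conditional on the past, the vertex removed from each class is uniformly distributed among the remaining ones.
So the $m$ remaining vertices of a class form a uniformly random $m$-subset of it.
By Lemma~\ref{lma:hoeffding}, a given step fails to be typical with probability at most $t^2n\cdot n^{-8}\le n^{-5}$.
The expected number of removed sets that are not cliques is therefore at most
\[
\sum_{m\in[n]}\Big(\frac{t^2e_m}m+n^{-5}\Big)\le7t^2\sqrt{n\ln n}.\qedhere
\]
\end{proof}

Our absorbers are built from $(t-1)$-sets that form a clique with each of two given vertices, as in~\cite{LM}.
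We arrange these sets in chains, which avoids any exponential loss.
A vertex set is \emph{balanced} if it meets all classes in the same number of vertices.

\begin{lma}[Absorption lemma]\label{lma:absorb}
Let $G$ be a balanced $t$-partite graph with classes of size $n\ge t$.
Let $b=\lceil3t^2\ln n\rceil$, and let $y\ge1$ be an integer with $n\ge t\,d(G)+t^2by$.
Then there is a balanced set $U$ with fewer than $t^2by$ vertices in each class and the following property.
For every balanced set $W\subseteq V(G)\setminus U$ with at most $y$ vertices in each class, $G[U\cup W]$ has a perfect $K_t$-matching.
\end{lma}

\begin{proof}
In each class choose $(t-1)y$ disjoint $b$-sets uniformly at random, and call them \emph{blocks}.
Any $t-1$ vertices outside $V_i$ have at least $n-(t-1)d(G)\ge n/t$ common neighbours in $V_i$.
A given block in $V_i$ misses all these common neighbours with probability at most $e^{-b/t}\le n^{-3t}$.
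There are at most $(tn)^t\le n^{2t}$ choices for the block and the vertices.
So we may fix the blocks in such a way that
\begin{equation}\label{eqn:blocks}
\begin{gathered}
\text{any set of at most $t-1$ vertices outside $V_i$}\\
\text{has a common neighbour in each block in $V_i$.}
\end{gathered}
\end{equation}

For each block $\{z_1,\dots,z_b\}$ and each $k\in[b-1]$, choose a $(t-1)$-set $S_k$ such that both $S_k\cup\{z_k\}$ and $S_k\cup\{z_{k+1}\}$ are cliques.
We require all these sets to be disjoint from each other and from the blocks.
Together with the blocks, they occupy $(t-1)yb+(t-1)^2y(b-1)<t^2by$ vertices of each class.
Each new vertex has to be adjacent to at most $t$ given vertices, so the sets can be chosen greedily.
Let $U$ be the union of all the blocks and all these sets.

Suppose that $W$ has $y'\le y$ vertices in each class.
Assign to each $w\in W$ one block from each of the other $t-1$ classes, using no block twice.
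This leaves $(t-1)(y-y')$ blocks in each class, which we divide into groups containing one block from every class.
By~\eqref{eqn:blocks}, each $w$ extends to a $t$-clique using one vertex from each of its blocks, and each group contains a $t$-clique.
These cliques cover $W$ and exactly one vertex of every block.
If $z_l$ is the covered vertex of the block $\{z_1,\dots,z_b\}$, add the cliques $S_k\cup\{z_k\}$ for $k<l$ and $S_k\cup\{z_{k+1}\}$ for $k\ge l$.
The result is a perfect $K_t$-matching of $G[U\cup W]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
We may assume that $d=d(G)\ge1$, and hence that $n\ge t$.
Let $b=\lceil3t^2\ln n\rceil$ and $y=\lceil7t^2\sqrt{n\ln n}\rceil$.
Then
\[
t^2by\le32t^6\sqrt{n\ln^3n}\le n-td .
\]
Take $U$ from Lemma~\ref{lma:absorb}.
The classes of $G-U$ have size greater than $td$, and $d(G-U)\le d$.
So Lemma~\ref{lma:almost} gives a $K_t$-matching in $G-U$ whose uncovered vertices form a balanced set $W$ with at most $y$ vertices in each class.
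Adding a perfect $K_t$-matching of $G[U\cup W]$ completes the proof.
\end{proof}

\end{document}
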